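\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Inner parallel sets and nonlocal curvature flows]{$K$-mean convexity and $K$-outward minimality\\ via inner parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal curvature flows, mean convexity, outward minimizing sets, inner parallel sets, minimizing movements.}

\begin{document}

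\begin{abstract}
Cesaroni and Novaga proved that the nonlocal mean curvature flow preserves suitable forms of mean convexity and of outward minimality, and that the minimizing movements of a strongly outward minimizing set converge to its inner level set flow. We give a short proof of these results, based on the fact that both properties pass from a set to its inner parallel sets. The argument also shows that the constant of strong outward minimality is preserved, and that the perimeters of the discrete flows converge at all but countably many times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K:\R^n\setminus\{0\}\to[0,+\infty)$ be an even kernel with $\min\{1,|x|\}K(x)\in L^1(\R^n)$. We study sets $E_t\subseteq\R^n$ whose boundary, with outer normal $\nu$, moves by
\begin{equation}\label{kflow}
\partial_t x\cdot\nu=-H^K_{E_t}(x).
\end{equation}
Here the $K$-curvature
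\begin{equation}\label{curv}
H^K_A(x):=\lim_{\eps\searrow0}\int_{\R^n\setminus B(x,\eps)}\big(\chi_{\R^n\setminus A}(y)-\chi_A(y)\big)K(x-y)\,dy
\end{equation}
is the first variation of the $K$-perimeter
\[
\Per_K(A):=\int_A\int_{\R^n\setminus A}K(x-y)\,dx\,dy .
\]
As in \cite{CN}, we work within the level set theory of \cite{I,CMP}. In particular, the $K$-curvature of a ball is a finite continuous function on its boundary. This is part of the continuity axiom of \cite{CMP}, on which \cite{CN} also relies, and it is automatic if $K$ is radial, as in the fractional case $K(x)=|x|^{-n-s}$, $s\in(0,1)$.

For the fractional flow, positivity of the curvature is known to be preserved along smooth solutions \cite{SV}, and convexity is preserved as well \cite{CNR}, while nonsmooth sets may fatten \cite{CDNV}. For general kernels and nonsmooth data, Cesaroni and Novaga \cite{CN} introduced regular and strong $K$-mean convexity and (strong) $K$-outward minimality. Their two main results, Theorems 4.5 and 6.3 in the arXiv numbering, describe the flow of such sets.

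The aim of this paper is to give a simpler proof of both results, which are Theorems \ref{thmconvex} and \ref{thmmin} below. We rely on one observation. The inner parallel set $\{x: B(x,r)\subseteq A\}$ is an intersection of translates of $A$, so it inherits lower curvature bounds and outward minimality from $A$. For mean convex sets, this provides an explicit supersolution. For outward minimizing sets, it provides a competitor in the minimizing movement scheme of \cite{ATW,LS}. This competitor shows at once that a step of size $h$ moves the set inwards by $\delta h$ and preserves strong outward minimality with constant $\delta$. The passage to the limit then reduces to one chain of inclusions.

In this way we dispense with several tools of \cite{CN}: the arrival time functions, with their compactness and the identification of their limit; the first variation formula and the deformations of test sets; and the comparison with nonsmooth geometric barriers. We use no result of \cite{CN}. We only quote the well-posedness of the level set equation and the basic theory of the scheme (Theorems \ref{thmlevel} and \ref{thmscheme}). These hold for general initial data and are the starting point of \cite{CN} too.

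We close by recalling the closest results in the local case, and what we take from them. The preservation of outward minimality by the scheme is proved by Spadaro \cite{Sp} and by De Philippis and Laux \cite[Lemma 2.7]{DPL}. Proposition \ref{propstep} is their argument, with the initial set replaced by an inner parallel set. Chambolle and Novaga \cite[Lemmas 2.3 and 2.8]{ChN} obtain the displacement $\delta h$ by translating the minimizer, and the preservation of $\delta$ by calibrations and a covering argument. A shift in time like the one in the proof of Theorem \ref{thmmin} appears in \cite[Theorem 3.1]{ChN}. The stability of outward minimality under intersections is well known (see for instance \cite{FM}), and so is the use of distance functions as supersolutions \cite{So}.

\smallskip

The plan follows that of \cite{CN}. Section \ref{secdef} collects definitions and elementary facts, and Section \ref{seclevel} recalls the level set flow. Mean convex sets are treated in Section \ref{secconvex}. In Section \ref{secscheme} we recall the scheme, which we apply to outward minimizing sets in Section \ref{secmin}.

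\section{Definitions and elementary properties}\label{secdef}

All sets are measurable and all balls are open. For $A\subseteq\R^n$ and $r\ge0$ we let $d_A(x):=d(x,\R^n\setminus A)-d(x,A)$, and we define the outer and inner parallel sets
\[
A^r:=\{x: d(x,A)\le r\},\qquad A\ominus r:=\{x\in A: B(x,r)\subseteq A\}.
\]
Thus $A\ominus0=A$ and $(A\ominus r)\ominus r'\subseteq A\ominus(r+r')$. For $r>0$ the set $A\ominus r=\{d_A\ge r\}$ is closed, and $C\subseteq A\ominus r$ implies that $\partial C$ and $\partial A$ are at distance at least $r$.

\begin{definition}\label{defvisc}
Let $\delta\in\R$. We write $H^K_A\ge\delta$ (in the viscosity sense) if $H^K_F(x)\ge\delta$ for every open set $F\subseteq A$ with compact $C^{1,1}$ boundary and every $x\in\partial F\cap\partial A$.
\end{definition}

\begin{definition}[$K$-mean convexity, \cite{CN}]
Let $E\subseteq\R^n$ be closed.
\begin{enumerate}
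\item $E$ is {\bf regularly $K$-mean convex} if there are $\eta_E,c_E>0$ such that $H^K_{E^\lambda}\ge-c_E\lambda$ for all $\lambda\in[0,\eta_E]$.
\item $E$ is {\bf strongly $K$-mean convex} with constant $\delta\ge0$ if there is $\xi_E>0$ such that $H^K_{E^\lambda}\ge\delta$ for all $\lambda\in[0,\xi_E]$.
\end{enumerate}
\end{definition}

If a set $U$ contains a ball $B$ and $x\in\partial B$, the limit \eqref{curv} exists in $[-\infty,+\infty)$ and equals
\begin{equation}\label{ball}
H^K_U(x)=H^K_B(x)-2\int_{\R^n}\chi_{U\setminus B}(x+z)K(z)\,dz .
\end{equation}
In particular it is nonincreasing in $U$. The next two lemmas are routine consequences of \eqref{ball}.

\begin{lemma}\label{lemusc}
Let $U_j,U$ be open sets such that each compact subset of $U$ lies in $U_j$ for $j$ large. Let $B_j\subseteq U_j$ be balls of fixed radius converging to a ball $B\subseteq U$, and let $x_j\in\partial B_j$ converge to $x$. Then $\limsup_j H^K_{U_j}(x_j)\le H^K_U(x)$.
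\end{lemma}

\begin{proof}
We have $H^K_{B_j}(x_j)\to H^K_B(x)$. If $x+z\in U\setminus\overline B$, then $x_j+z\in U_j\setminus B_j$ for $j$ large, and we apply Fatou's lemma in \eqref{ball}.
\end{proof}

\begin{lemma}\label{lemtest}
For $A\subseteq\R^n$ and $\delta\in\R$, the following are equivalent.
\begin{enumerate}
\item The inequality $H^K_A\ge\delta$ fails.
\item There are an open set $U\subseteq A$, a ball $B\subseteq U$ and $x\in\partial B\cap\partial A$ with $H^K_U(x)<\delta$.
\item There are $x\in\partial A$ and $\psi\in C^\infty(\R^n)$, equal to $-1$ outside a compact set and having $0$ as a regular value, such that $\psi(x)=0$, $\{\psi\ge0\}\subseteq\inter A\cup\{x\}$ and $H^K_{\{\psi>0\}}(x)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Assume (2), and shrink $B$ so that $\overline B\subseteq U\cup\{x\}$. By \eqref{ball} there is a compact set $C\subseteq U$ with $H^K_{B\cup C}(x)<\delta$. Let $\psi_0\ge-1$ be smooth, positive in $B$, negative outside $\overline B$, equal to $-1$ outside a compact set, with $D\psi_0\ne0$ on $\partial B$. Let $0\le\zeta\in C_c^\infty(U)$ be equal to $1$ on $C$. By Sard's theorem, $-\psi_0/\zeta$ has a regular value $M>1$ in $\{\zeta>0\}$. Then $\psi:=\psi_0+M\zeta$ satisfies (3), since $\{\psi>0\}\supseteq B\cup C$.
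\end{proof}

\begin{definition}[$K$-outward minimality, \cite{CN}]
Let $\Omega$ be open, let $\delta>0$, and set
\[
P(G):=\Per_K(G)-\delta|G| .
\]
A set $A\subset\subset\Omega$ is {\bf strongly $K$-outward minimizing} in $\Omega$ with constant $\delta$ if $P(A)\le P(G)$ whenever $A\subseteq G\subset\subset\Omega$. It is {\bf $K$-outward minimizing} if this holds with $\delta=0$, which is a weaker condition.
\end{definition}

As in \cite{DPL,CN}, the definition is equivalent to
\begin{equation}\label{inter}
P(A\cap G)\le P(G)\qquad\text{for all }G\subset\subset\Omega .
\end{equation}
Indeed, \eqref{inter} contains the definition as the case $G\supseteq A$. Conversely, $P(A)$ is finite, by comparison with a finite union of cubes. Hence \eqref{inter} follows from $P(A)\le P(A\cup G)$ and the submodularity inequality $P(A\cap G)+P(A\cup G)\le P(A)+P(G)$. By Fatou's lemma, \eqref{inter} is stable under $L^1$ convergence of $A$.

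\section{The level set flow}\label{seclevel}

The level set equation of \eqref{kflow} is
\begin{equation}\label{levelset}
\partial_tu+|Du|\,H^K_{\{u(\cdot,t)\ge u(x,t)\}}(x)=0 .
\end{equation}
A continuous function $w$ is a viscosity supersolution if the following holds. Whenever $\varphi$ is smooth and $w-\varphi$ attains at $(x,t)$ its minimum over $\R^n\times I$, with $I$ an open interval, we have at that point
\[
\partial_t\varphi+|D\varphi|\,H^K_{\{\varphi(\cdot,t)>\varphi(x,t)\}}(x)\ge0,
\]
where the second term is read as $0$ if $D\varphi=0$. Subsolutions are defined symmetrically. We recall the following result from \cite{I,CMP}; see also \cite[Appendix A]{CDNV}.

\begin{theorem}\label{thmlevel}
Let $u_0$ be bounded and Lipschitz continuous.
\begin{enumerate}
\item Equation \eqref{levelset} has a unique bounded continuous viscosity solution $u$ with $u(\cdot,0)=u_0$, and $u(\cdot,t)$ is Lipschitz continuous with the same constant as $u_0$.
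\item If $w$ is a bounded continuous supersolution in $\R^n\times[0,T)$ with $w(\cdot,0)\ge u_0$, then $w\ge u$ there.
\item The set $\{u(\cdot,t)>0\}$ depends only on $\{u_0>0\}$, and the set $\{u(\cdot,t)\ge0\}$ depends only on $\{u_0\ge0\}$.
\end{enumerate}
\end{theorem}

The inner and outer flows of a set $A$ are
\[
A^-(t):=\{u(\cdot,t)>0\}\ \text{ if }\{u_0>0\}=\inter A,\qquad
A^+(t):=\{u(\cdot,t)\ge0\}\ \text{ if }\{u_0\ge0\}=\overline A .
\]
One can take for $u_0$ a truncation of $d_A$ in both cases. By Theorem \ref{thmlevel}, both flows are monotone in $A$, and we have $A^-(t)\subseteq A^+(t)$ and $(A^\pm(t))^\pm(s)=A^\pm(t+s)$. Moreover
\begin{equation}\label{gap}
(A\ominus r)^+(t)\subseteq A^-(t)\ominus r\qquad\text{for }r>0 .
\end{equation}
Indeed, if $u_0=\min\{\max\{d_A,0\},r\}$, the left-hand side is $\{u(\cdot,t)\ge r\}$, and $u(\cdot,t)$ is $1$-Lipschitz.

\section{Flow of $K$-mean convex sets}\label{secconvex}

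We first show that a lower bound on the curvature turns the inner parallel sets into barriers.

\begin{proposition}\label{propbarrier}
Let $H^K_A\ge\delta$ with $\delta\in\R$, and let $r>0$. Then
\[
(A\ominus r)^+(t)\subseteq A\ominus(r+\delta t)\qquad\text{for all $t\ge0$ with }r+\delta t>0 .
\]
\end{proposition}

\begin{proof}
We may assume $\partial A\ne\emptyset$. Choose $T>t$ and $a\in(0,r)$ with $a+\delta T>0$. Let $g\in C^1(\R)$ be bounded and Lipschitz, with $g=0$ on $(-\infty,a]$ and $g'>0$ on $(a,+\infty)$. It suffices to show that
\[
w(x,s):=g\big(d_A(x)-\delta s\big)
\]
is a supersolution for $s<T$. Indeed, the solution $u$ with datum $w(\cdot,0)$ then satisfies
\[
(A\ominus r)^+(t)=\{u(\cdot,t)\ge g(r)\}\subseteq\{w(\cdot,t)\ge g(r)\}=A\ominus(r+\delta t).
\]

Let $\varphi$ touch $w$ from below at $(x,s)$, and let $\rho:=d_A(x)$. If $\rho-\delta s\le a$, the differential of $w$ vanishes at $(x,s)$, and there is nothing to prove. Otherwise $\rho>0$, and we pick $y\in\partial A$ with $|x-y|=\rho$. Since $d_A\le|\cdot-y|$, with equality at $x$, at the point $(x,s)$ we have
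\[
|D\varphi|=g'(\rho-\delta s)>0,\qquad \partial_t\varphi=-\delta|D\varphi| .
\]
The open set $U:=\{\varphi(\cdot,s)>\varphi(x,s)\}$ is smooth near $x$ and lies in $\{d_A>\rho\}$. Hence $U+y-x\subseteq A$, and Lemma \ref{lemtest} gives $H^K_U(x)=H^K_{U+y-x}(y)\ge\delta$. This is the required inequality.
\end{proof}

Conversely, a set which moves inwards has positive curvature. This principle is the one of \cite[Proposition 4.3]{CN}. We need it for the inner flow, and we read it off the definition of supersolution.

\begin{proposition}\label{propspeed}
Let $\delta\ge0$. If $A^-(s)\subseteq A\ominus\delta s$ for all small $s>0$, then $H^K_A\ge\delta$.
\end{proposition}

\begin{proof}
If not, take $x$ and $\psi$ as in Lemma \ref{lemtest}(3). Let $p:=|D\psi(x)|>0$, and fix $a$ with $pH^K_{\{\psi>0\}}(x)<a<p\delta$. By Lemma \ref{lemusc} there is a ball $V$ centered at $x$ such that
\begin{equation}\label{strict}
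D\psi(y)\ne0\quad\text{and}\quad|D\psi(y)|\,H^K_{\{\psi>\psi(y)\}}(y)<a\qquad\text{for }y\in V .
\end{equation}
Let $u\ge0$ be the solution with datum $u_0:=\max\{\psi,0\}+\min\{\max\{d_A,0\},1\}$. Then $\{u_0>0\}=\inter A$, and $u_0\ge\psi$ with equality only at $x$. Since $\psi=-1$ outside a compact set, there is $\tau>0$ such that $u(y,s)>\psi(y)-as$ for $y\notin V$ and $s\le\tau$.

We claim that $u\ge\psi-as$ in $\R^n\times[0,\tau)$. Otherwise, for small $\eps>0$, the function $u-\psi+as+\eps/(\tau-s)$ has a negative minimum, attained in $V\times(0,\tau)$. At that point the supersolution inequality contradicts \eqref{strict}.

For $y_s:=x+\delta s\,D\psi(x)/p$ and small $s>0$ we deduce that
\[
u(y_s,s)\ge(p\delta-a)s+o(s)>0 .
\]
So a neighborhood of $y_s$ lies in $A^-(s)\subseteq A\ominus\delta s$. As $|y_s-x|=\delta s$, a neighborhood of $x$ lies in $A$, which is impossible because $x\in\partial A$.
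\end{proof}

We now obtain the first main result of \cite{CN}.

\begin{theorem}\label{thmconvex}
Assume one of the following.
\begin{enumerate}
\item $E$ is strongly $K$-mean convex with constant $\delta\ge0$, and $A=E^\eta$ with $\eta\in[0,\xi_E)$.
\item $E$ is regularly $K$-mean convex, $\delta=0$ and $A=E$.
\end{enumerate}
Then for all $t\ge0$ and $s>0$ we have
\[
A^+(t+s)\subseteq A^+(t)\qquad\text{and}\qquad H^K_{A^+(t)}\ge\delta .
\]
If $\delta>0$, then also $A^+(t+s)\subseteq A^-(t)\ominus\delta s$.
\end{theorem}

\begin{proof}
In both cases $A$ is closed, and there is $c>0$ such that $H^K_{A^\lambda}\ge\delta-c\lambda$ for all small $\lambda>0$. Since $A\subseteq A^\lambda\ominus\lambda$, for $s<1/c$ Proposition \ref{propbarrier} gives
\[
A^+(s)\subseteq A^\lambda\ominus\big(\lambda+(\delta-c\lambda)s\big)\subseteq A^\lambda\ominus\delta s .
\]
Letting $\lambda\to0$ we get $A^+(s)\subseteq A\ominus\delta s$, and hence $A^+(t+s)\subseteq(A\ominus\delta s)^+(t)$. The last set equals $A^+(t)$ if $\delta=0$, and by \eqref{gap} it lies in $A^-(t)\ominus\delta s$ if $\delta>0$. Iteration removes the restriction $s<1/c$. Finally,
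\[
(A^+(t))^-(s)\subseteq A^+(t+s)\subseteq A^+(t)\ominus\delta s,
\]
so the curvature bound follows from Proposition \ref{propspeed}.
\end{proof}

\section{The minimizing movement scheme}\label{secscheme}

For $h>0$ and a nonempty bounded set $A$, we denote by $T_h(A)$ any minimizer of
\begin{equation}\label{min}
G\mapsto\Per_K(G)-\frac1h\int_Gd_A\,dx ,
\end{equation}
identified with the set of its points of density one. We let $T_h(\emptyset):=\emptyset$ and $T_h(\R^n):=\R^n$. A discrete flow of a bounded set $E$ is given by $E_h(t):=T_h^{[t/h]}(E)$, with an arbitrary choice of the minimizer at each step. The following facts are proved in \cite[Section 7]{CMP}.

\begin{theorem}\label{thmscheme}\ 
\begin{enumerate}
\item The functional \eqref{min} has minimizers. If $A,A'$ are bounded and $\overline A\subseteq\inter A'$, then $T_h(A)\subseteq T_h(A')$ for any choice of the minimizers.
\item Given $R>0$, we have $T_h(B(0,R))\subseteq B(0,R)$ for all small $h$.
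\item Let $v\ge-1$ be Lipschitz continuous and equal to $-1$ outside a compact set. Then
\[
T_hv(x):=\sup\{\lambda: x\in T_h(\{v>\lambda\})\}
\]
has the same properties. As $h\to0$, the functions $T_h^{[t/h]}v(x)$ converge, locally uniformly in $\R^n\times[0,+\infty)$, to the solution of \eqref{levelset} with datum $v$.
\end{enumerate}
\end{theorem}

For $v$ as above, $A$ bounded and $\lambda\ge0$, we have
\begin{equation}\label{levels}
\begin{aligned}
\{v>\lambda\}\subseteq A\quad&\Longrightarrow\quad\{T_hv>\lambda\}\subseteq T_h(A),\\
A\subseteq\{v\ge\lambda\}\quad&\Longrightarrow\quad T_h(A)\subseteq\{T_hv\ge\lambda\}.
\end{aligned}
\end{equation}
To see this, apply item (1) to $A$ and $\{v>\mu\}$, with $\mu>\lambda$ in the first case and $-1<\mu<\lambda$ in the second.

Given a nonempty bounded set $E$, from now on we let $u_0:=\max\{d_E,-1\}$ and $u_h(\cdot,t):=T_h^{[t/h]}u_0$, and we call $u$ the limit of $u_h$. Let $E\subset\subset B(0,R)$. For small $h$ and every $A\subseteq E$, Theorem \ref{thmscheme} and \eqref{levels} give $T_h(A)\subseteq B(0,R)\cap\{u_h(\cdot,h)\ge0\}$. Since $u_h(\cdot,h)\to u_0$ uniformly in $B(0,R)$, for every $\eps>0$ we get
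\begin{equation}\label{confine}
T_h(A)\subseteq E^\eps\qquad\text{for all }A\subseteq E,\text{ provided $h$ is small in terms of $\eps$ and $E$.}
\end{equation}

\section{Flow of $K$-outward minimizing sets}\label{secmin}

Throughout this section $E\subset\subset\Omega$ is a nonempty strongly $K$-outward minimizing set in the open set $\Omega$, with constant $\delta>0$. Minimality ignores null sets, whereas $d_E$ does not, so a representative has to be fixed. We only ask that $E$ contain its points of density one. This covers both conventions of \cite{CN}, namely closed sets and Lebesgue representatives.

Let $\cO$ be the family of all sets $A\subseteq E$ which satisfy \eqref{inter}. It is closed under $L^1$ limits. We fix $r_0>0$ such that $E^{r_0}\subset\Omega$. The next lemma is the key observation.

\begin{lemma}\label{lemerosion}
If $A\in\cO$ contains its points of density one, then $A\ominus r\in\cO$ for $0<r\le r_0$.
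\end{lemma}

\begin{proof}
Let $C\in\cO$, $|z|<r$ and $G\subset\subset\Omega$. Then $(C\cap G)-z\subset\subset\Omega$. By translation invariance, and by \eqref{inter} for $A$ and for $C$,
\[
P\big((A+z)\cap C\cap G\big)\le P(C\cap G)\le P(G).
\]
So $(A+z)\cap C\in\cO$. Take a dense sequence $z_j$ in $B(0,r)$ with $z_1=0$. By induction and passage to the limit, $D:=\bigcap_j(A+z_j)$ belongs to $\cO$.

Clearly $A\ominus r\subseteq D$. Conversely, $|D\setminus(A+z)|=0$ for all $z\in B(0,r)$, by continuity of translations in $L^1$. Thus, if $D$ has density one at $x$, then $A$ has density one at every point of $B(x,r)$, so that $x\in A\ominus r$. Hence $D$ and $A\ominus r$ differ by a null set.
\end{proof}

\begin{proposition}\label{propstep}
There is $h_0>0$ such that, if $h\le h_0$ and $A\in\cO$ contains its points of density one, then
\[
T_h(A)\subseteq A\ominus\delta h\qquad\text{and}\qquad T_h(A)\in\cO .
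\]
In particular $E_h(kh)\in\cO$ and $E_h(kh)\subseteq E\ominus\delta kh$ for all integers $k\ge0$.
\end{proposition}

\begin{proof}
We may assume $A\neq\emptyset$. By \eqref{confine} we can choose $h_0\le r_0/\delta$, independent of $A$, so that $F:=T_h(A)\subset\subset\Omega$. Let $f:=d_A/h-\delta$. Then $F$ minimizes $P(G)-\int_Gf$ among bounded sets, and
\[
C:=\{f\ge0\}=A\ominus\delta h
\]
belongs to $\cO$ by Lemma \ref{lemerosion}. Since $P(F\cap C)\le P(F)$, the comparison of $F$ with $F\cap C$ gives $\int_{F\setminus C}f\ge0$. Hence $|F\setminus C|=0$, and $F\subseteq C$ because $C$ is closed. Now, if $F\subseteq G\subset\subset\Omega$, the comparison of $F$ with $G\cap C$ gives
\[
P(F)\le P(G\cap C)-\int_{(G\cap C)\setminus F}f\le P(G\cap C)\le P(G).
\]
So $F\in\cO$. The last assertion follows by induction.
\end{proof}

We can now prove the second main result of \cite{CN}. Item (4) is stated there for $K$-outward minimality, without the constant $\delta$.

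\begin{theorem}\label{thmmin}
For $t>0$ let $N(t):=\big(\bigcap_{s<t}E^-(s)\big)\setminus E^-(t)$.
\begin{enumerate}
\item For all $t\ge0$ and $s>0$ we have $E^-(t+s)\subseteq E^-(t)\ominus\delta s$ and $H^K_{E^-(t)}\ge\delta$.
\item $N(t)$ has empty interior for all $t>0$, and $|N(t)|=0$ for all but countably many $t$.
\item If $|N(t)|=0$, then $E_h(t)\to E^-(t)$ in $L^1(\R^n)$ as $h\to0$, for any choice of the discrete flows.
\item For all $t>0$, the set $E^-(t)$ is strongly $K$-outward minimizing in $\Omega$ with constant $\delta$.
\item If $E$ has $C^{1,1}$ boundary, then $E^+(t)=\bigcap_{s<t}E^-(s)$ for all $t>0$. In this case $E^+(t)\setminus E^-(t)$ has empty interior, and \textup{(1)--(4)} hold for the outer flow as well.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1: two inclusions.} Let $0\le s<t$ and $0<r<\delta(t-s)$. We claim that, for all small $h$,
\begin{equation}\label{sandwich}
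\{u_h(\cdot,t)>0\}\subseteq E_h(t)\subseteq E^-(s)\ominus r .
\end{equation}
The first inclusion follows by iterating \eqref{levels}, since $\{u_0>0\}\subseteq E$. For the second, let $k:=[t/h]-[s/h]$. By Proposition \ref{propstep}, $E_h(kh)\subseteq\{u_0\ge\delta kh\}$. After $[s/h]$ further steps, \eqref{levels} gives
\[
E_h(t)\subseteq E\cap\{u_h(\cdot,s)\ge\delta kh\}.
\]
Now $kh\to t-s$, and $u_h(\cdot,s)\to u(\cdot,s)$ uniformly on $E$. So $E_h(t)\subseteq\{u(\cdot,s)\ge r\}$ for small $h$. This proves \eqref{sandwich}, because $u(\cdot,s)$ is $1$-Lipschitz.

\smallskip
\noindent{\bf Step 2: proof of (1) and (2).} Each point of $E^-(t)$ belongs to $\{u_h(\cdot,t)>0\}$ for small $h$. Letting $h\to0$ and then $r\to\delta(t-s)$ in \eqref{sandwich}, we get $E^-(t)\subseteq E^-(s)\ominus\delta(t-s)$. This is the inclusion in (1), and the curvature bound follows from Proposition \ref{propspeed}.

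The sets $N(t)$ are pairwise disjoint subsets of $E$, so only countably many have positive measure. Suppose that $N(t)$ contains a ball $B$ with center $x$. By continuity of the level set solution, $x\in B^-(\tau)$ for some $\tau\in(0,t)$. Since $B\subseteq E^-(t-\tau)$, we get $x\in E^-(t)$, a contradiction.

\smallskip
\noindent{\bf Step 3: proof of (3) and (4).} By \eqref{sandwich}, $\chi_{E_h(t)}\to\chi_{E^-(t)}$ at every point outside $N(t)$, and (3) follows by dominated convergence. By Proposition \ref{propstep}, we deduce that $E^-(t)\in\cO$ for all but countably many $t$. By (1) and the continuity of $u$, the sets $E^-(t')$ increase to $E^-(t)$ as $t'\searrow t$. Hence $E^-(t)\in\cO$ for every $t$.

\smallskip
\noindent{\bf Step 4: proof of (5).} We may assume that $E$ is closed. By (1) with $t=0$, we have $H^K_E(x)\ge\delta$ at each $x\in\partial E$. We claim that $H^K_{E^\lambda}\ge\delta/2$ for all small $\lambda$. If not, there are $\lambda_j\to0$ and $x_j\in\partial E^{\lambda_j}$ with $H^K_{E^{\lambda_j}}(x_j)<\delta/2$, and we may assume $x_j\to x\in\partial E$. The sets $E^{\lambda_j}$ have exterior tangent balls of a fixed radius. So, along a subsequence, Lemma \ref{lemusc} applies to their complements. It gives $H^K_E(x)\le\delta/2$, a contradiction.

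Thus $E$ is strongly $K$-mean convex with constant $\delta/2$, and Theorem \ref{thmconvex} yields $E^+(t)\subseteq\bigcap_{s<t}E^-(s)$. The opposite inclusion holds by continuity of $u$.

It follows that $E^+(t)\setminus E^-(t)=N(t)$ and $\bigcap_{s<t}E^+(s)=E^+(t)$. This gives (2) for the outer flow, and $E_h(t)\to E^+(t)$ whenever $|N(t)|=0$. Item (4) holds because $E^+(t)$ is a decreasing limit of sets in $\cO$. Finally, by (1),
\[
E^+(t+s)=\bigcap_{0<s'<s}E^-(t+s')\subseteq E^-(t)\ominus\delta s\subseteq E^+(t)\ominus\delta s,
\]
and Proposition \ref{propspeed} gives $H^K_{E^+(t)}\ge\delta$.
\end{proof}

The inclusions \eqref{sandwich} also give the convergence of the perimeters. The time-integrated statement is \cite[Corollary 6.6]{CN}, and the idea of deriving the upper bound from outward minimality comes from \cite{DPL}.

\begin{corollary}
As $h\to0$, we have $\Per_K(E_h(t))\to\Per_K(E^-(t))$ for all but countably many $t>0$. Moreover, for every $T>0$,
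\[
\int_0^T\Per_K(E_h(t))\,dt\to\int_0^T\Per_K(E^-(t))\,dt .
\]
\end{corollary}

\begin{proof}
By items (1) and (4) of Theorem \ref{thmmin}, the function $p(t):=\Per_K(E^-(t))$ is finite and nonincreasing. Let $t$ be a continuity point of $p$ with $|N(t)|=0$. By lower semicontinuity, $\liminf_{h\to0}\Per_K(E_h(t))\ge p(t)$. For $s<t$ and small $h$, the inclusion \eqref{sandwich} and the outward minimality of $E_h(t)$ give $\Per_K(E_h(t))\le p(s)$. Letting $s\nearrow t$ proves the first claim. Since $\Per_K(E_h(t))\le\Per_K(E)$, the second follows by dominated convergence.
\end{proof}

\end{document}
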